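\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\varphi}
\newcommand{\Haus}{\mathrm{Haus}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wh}{\widehat}

\title{Quotient-convergence of matroids:\\ soficity and computability}
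\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bounded-degree graphing whose cycle matroid is not the quotient-limit of any sequence of finite matroids. This follows from a stability theorem: an arbitrary finite matroid whose quotients are close to those of a sufficiently connected regular graphing is, up to a small error in its rank function, the cycle matroid of a graph close to that graphing. We also show that there is no computable bound on the size needed to approximate a large matroid by a small one, and that the limit of the cycle matroids of complete graphs is not computable.
\end{abstract}

\tableofcontents

\section{Introduction}

Quotient-convergence was introduced by Bérczi, Borbényi, Lovász and Tóth~\cite{BBLTconv}, who showed that every bounded setfunction is a limit of finite setfunctions. For matroids, the natural candidates for limit objects are the measurable matroids of Bérczi, Imolay and Schweitzer~\cite{BIS}, whose motivating examples are the cycle matroids of graphings~\cite{Lov,BBLTgraphing}. The soficity problem, raised in~\cite[Section 8]{BIS}, asks which measurable matroids are limits of finite matroids. Two basic sequences, the cycle matroids of complete graphs and the finite linear spaces, were proved to converge in~\cite{BBLTseq}, where descriptions of their limits are asked for.

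We prove that \emph{there is a graphing whose cycle matroid is not a limit of finite matroids} (Theorem~\ref{THM:NONSOFIC}). By compactness, every finite matroid is close to one of bounded size; we prove that \emph{no computable bound on this size exists} (Theorem~\ref{THM:REG}). We also prove that \emph{no algorithm approximates the limit of the cycle matroids of complete graphs} (Theorem~\ref{THM:COMPLETE}). Finally, a short argument identifies the limit of finite linear spaces with von Neumann's continuous geometry (Proposition~\ref{PROP:VN}).

The first three results use the refutation of the Aldous--Lyons conjecture by Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}. The difficulty in applying it is that an approximating matroid need not be graphic, or even representable, and has no vertices or neighborhoods. Moreover, every single quotient of a graphing can be approximated by quotients of finite matroids, since integer polymatroids are quotients of matroids~\cite{Helgason}. So we must use that the approximating matroid has no \emph{other} quotients. Our main result, Theorem~\ref{THM:MAIN}, shows that this suffices to construct a graph on its ground set.

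Several earlier ideas enter the proof. Recognizing a graph from the cocircuits formed by its stars goes back to Seymour~\cite{Seymour}. Borbényi, Terlov and Tóth~\cite{BTT} proved an analogue of Whitney's theorem for graphings; in that setting both objects are graphings and their matroids are exactly isomorphic. We find vertices by linearity and dictatorship testing~\cite{BLR,PRS}. Encoding neighborhoods by labels is standard in the theory of weak containment~\cite{AE}. The analogue of Theorem~\ref{THM:REG} for bounded-degree graphs is due to Lyons, Terlov and Vidnyánszky~\cite{LTV}.

\section{Preliminaries}

\subsection{Definitions}

For a setfunction $\fg$ on a set algebra and a sequence $\bA=(A_1,\dots,A_k)$ of sets, put $(\fg/\bA)(I)=\fg(\bigcup_{i\in I}A_i)$ for $I\subseteq[k]$. As in~\cite{BBLTseq}, $T_k(\fg)$ is the set of all these functions, called \emph{$k$-crops}. The subset $Q_k(\fg)$ of \emph{$k$-quotients} consists of those where $\bA$ is a partition, with empty classes allowed. We use the $\ell^\infty$ norm and write
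\[
\dist_k(\fg,\psi)=d^\Haus\big(Q_k(\fg),Q_k(\psi)\big).
\]
This is increasing in $k$. A sequence $(\fg_n)$ \emph{quotient-converges} to $\fg$ if $\dist_k(\fg_n,\fg)\to0$ for every $k$.

Suppose that $\dist_k(\fg,\psi)<\eps$. For every partition $\cP$ of the ground set of $\fg$ into at most $k$ classes, there is a partition $\cP'$ of the ground set of $\psi$, with the same index set, such that $\|\fg/\cP-\psi/\cP'\|<\eps$. We call $\cP'$ a \emph{copy} of $\cP$. If $X$ is a union of classes of $\cP$, then $X'$ denotes the corresponding union of classes of $\cP'$.

For a finite matroid $M=(E,r)$, always of positive rank, we put $\rho_M=r/r(E)$ and $\kappa_M(Z)=1-\rho_M(E\setminus Z)$.

\subsection{Graph limits}

\paragraph{Graphings.} A graphing $G$ is a bounded-degree Borel graph on a standard probability space $(V,\lambda)$ that satisfies the mass transport principle; see~\cite{HLS}. All sets and maps are Borel. We also regard finite loopless graphs, possibly with parallel edges, as graphings with the uniform measure. For $X\subseteq E(G)$, let $C_X(v)$ be the component of $v$ in $(V,X)$, and define
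\[
\eta(X)=\frac12\int\deg_X\,d\lambda,\qquad \rho_G(X)=1-\int\frac{d\lambda(v)}{|C_X(v)|},\qquad \kappa_G(Z)=1-\rho_G(E(G)\setminus Z).
\]
The function $\rho_G$ is the rank function of the \emph{cycle matroid} of $G$~\cite{Lov}. It is increasing and submodular, and $\rho_G\le\eta$, with equality on matchings. For a finite graph it is the usual rank $r_G$ divided by $|V|$. The \emph{density} of a family of finite components is the measure of a set obtained by choosing one vertex from each. Thus $\kappa_G(Z)$ is the density of the finite components of $G-Z$.

\paragraph{Local-global convergence.} Let $B_t(v)$ be the ball of radius $t$ about $v$. Every $k$-coloring of $V$ gives a distribution of the colored rooted ball $B_k(v)$ about a random vertex. Let $\cL_k(G)$ be the set of these distributions, with the total variation distance. Finite graphs $G_n$ of bounded degree converge to $G$ \emph{local-globally} if $d^\Haus(\cL_k(G_n),\cL_k(G))\to0$ for every $k$~\cite{HLS}.

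\begin{thm}[{\cite[Theorem 1.1]{BBLTgraphing}}]\label{THM:LG}
If $G_n$ converges to $G$ local-globally, then $\rho_{G_n}$ quotient-converges to $\rho_G$.
\end{thm}

\paragraph{Actions of free groups.} Let $\Gamma_\ell$ be the free group on $s_1,\dots,s_\ell$. The \emph{$t$-statistic} of a measure-preserving action of $\Gamma_\ell$ on a probability space is the distribution of the set of words of length at most $t$ that fix a random point. Finite sets carry the uniform measure.

\begin{thm}[\cite{BCLV,BCV}]\label{THM:AL}\mbox{}
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item For some $\ell$ and $t$, there is a measure-preserving action of $\Gamma_\ell$ on a standard probability space whose $t$-statistic is not a limit of $t$-statistics of finite actions.
\item There is no computable function $N(\ell,t,\delta)$ such that the $t$-statistic of every finite action of $\Gamma_\ell$ is within $\delta$ of the $t$-statistic of an action on at most $N(\ell,t,\delta)$ points.
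\end{enumerate}
\end{thm}

Part (a) is the existence of an invariant random subgroup that is not co-sofic, realized as the stabilizer of a random point~\cite{AGV}. Part (b) holds because such a function would let us approximate the sofic value of a subgroup test by a finite search, and this task is undecidable by~\cite{BCLV,BCV}; see also~\cite{LTV}.

\subsection{Approximate isomorphisms of set algebras}

Statements like the next lemma were proved by Farah~\cite{Farah}. We derive it from the linearity test~\cite{BLR}, in the following form~\cite{BCHKS}. If $f\colon2^A\to\bbF_2$ violates $f(X\sd Y)=f(X)+f(Y)$ with probability $p$ for independent uniform $X,Y\subseteq A$, then $f$ differs from some function $X\mapsto|X\cap A'|\bmod2$ on at most a $p$ fraction of the sets.

\begin{lem}\label{LEM:BLR}
Let $A,B$ be finite sets and let $\pi\colon2^A\to2^B$. Suppose that for all $X,Y\subseteq A$, each of the numbers
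\[
\big||A|-|B|\big|,\quad \big||\pi(X)|-|X|\big|,\quad |\pi(X\sd Y)\sd\pi(X)\sd\pi(Y)|,\quad |\pi(X\cap Y)\sd(\pi(X)\cap\pi(Y))|
\]
is at most $\xi$. Then there is a bijection $\phi$ from a subset of $B$ to a subset of $A$, omitting at most $45\xi$ elements on each side, such that $|\pi(X)\sd\phi^{-1}(X)|\le88\xi$ for all $X\subseteq A$.
\end{lem}

\begin{proof}
Apply the linearity test to the indicator of $y\in\pi(X)$, for each $y\in B$. The violation probabilities sum to at most $\xi$. We obtain sets $A_y\subseteq A$ such that $\pi_0(X)=\{y\colon|X\cap A_y|\text{ is odd}\}$ satisfies $\mathbb{E}|\pi(Y)\sd\pi_0(Y)|\le\xi$ for uniform $Y$. Writing a fixed $X$ as $Y\sd(X\sd Y)$ and averaging, we get $|\pi(X)\sd\pi_0(X)|\le3\xi$ for every $X$. Hence $\pi_0$ preserves intersections up to $10\xi$ elements.

If $|A_y|\ge2$, then $|X\cap Y\cap A_y|-|X\cap A_y||Y\cap A_y|$ is a nonzero bilinear form modulo $2$, so it is odd with probability at least $1/4$. Therefore $|A_y|\ge2$ for at most $40\xi$ elements $y$. If $|A_y|=1$, let $\phi_0(y)$ be the element of $A_y$. Then $|\pi(X)\sd\phi_0^{-1}(X)|\le43\xi$ for all $X$. Taking for $X$ the complement of the image of $\phi_0$, we see that this image has at least $|A|-44\xi\ge|B|-45\xi$ elements. To obtain $\phi$, keep one preimage of each.
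\end{proof}

\section{Stars and neighborhoods}\label{sec:stars}

\subsection{Tight graphings}

Let $d\ge3$ and $R\ge1$. For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$. The distance between two edges is the least distance between their ends. We call a simple $d$-regular graphing \emph{$R$-tight} if, for every finite connected set $U$ with $|U|\ge2$, the set $\partial U$ contains $d+1$ edges at pairwise distance at most $R$. It is \emph{tight} if this holds for some $R$. All components of a tight graphing are infinite.

\begin{lem}\label{LEM:TIGHT}
Let $G$ be a simple $d$-regular graphing and let $h>0$. Suppose that $|\partial U|>d$ and $|\partial U|\ge h|U|$ for every finite set $U$ with $|U|\ge2$. Then $G$ is $2L$-tight for every integer $L>d/h$.
\end{lem}

\begin{proof}
Let $U$ be connected. If $|U|\le L$, then any $d+1$ edges of $\partial U$ will do. Otherwise, for each $e\in\partial U$ choose a connected $L$-element subset of $U$ containing an end of $e$. Since $L|\partial U|>d|U|$, some vertex lies in $d+1$ of these subsets.
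\end{proof}

\begin{ex}\label{EX:TREE}
In a $d$-regular forest, $|\partial U|\ge(d-2)|U|+2$ for every finite nonempty $U$. So every acyclic $d$-regular graphing is tight. These are the limits of $d$-regular graphs of growing girth.
\end{ex}

In the rest of this section and in Section~\ref{sec:main}, $G$ is an $R$-tight $d$-regular graphing. Constants hidden in $O(\cdot)$ depend only on $d$ and $R$, and on the radius and the number of decorations once these have been introduced. They arise from explicit finite sums and from Lemma~\ref{LEM:BLR}, so they are computable from these parameters.

\subsection{Recognizing stars}

Put $m=d^{R+3}$. The elements of $[m]$ are \emph{colors}. A \emph{type} is a pair $\{(i,a),(j,b)\}$ with distinct colors $i,j$ and with $a,b\in[d]$. Let $\cT$ be the set of types. A \emph{star of color $i$} is a set of $d$ types $\{(i,a),(j_a,b_a)\}$, one for each $a\in[d]$, in which $j_1,\dots,j_d$ are distinct. A star determines its color.

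A \emph{typing} of a graphing or a matroid is a partition of its edges or elements into classes $E_\tau$, $\tau\in\cT$. We let $Y_{i,a}$ be the union of the classes whose type contains $(i,a)$, and put $Y_i=\bigcup_aY_{i,a}$. A \emph{labeling} is a finite partition refining a typing.

A \emph{ported graphing} is a typed graphing with a vertex coloring that has two properties. First, every edge of type $\{(i,a),(j,b)\}$ joins a vertex of color $i$ to a vertex of color $j$. Second, a vertex $v$ of color $i$ meets at most one edge of $Y_{i,a}$ for each $a$. This edge is the \emph{$a$-th edge} of $v$, and its other end is denoted by $v\cdot a$. A vertex is \emph{full} if it has degree $d$. For $X\subseteq Y_{i,a}$, put
\[
X^*=\{v\colon v\text{ has color }i\text{ and its $a$-th edge is in }X\}.
\]
The map $X\mapsto X^*$ preserves unions, intersections and differences, and $\lambda(X^*)=\eta(X)$. Every class $E_\tau$ is a matching.

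We make $G$ a ported graphing as follows. By~\cite{KST}, there is a coloring $c\colon V(G)\to[m]$ in which distinct vertices at distance at most $R+2$ have different colors. Number the edges at each vertex by increasing color of the other end. An edge $uv$ with number $a$ at $u$ and number $b$ at $v$ gets the type $\{(c(u),a),(c(v),b)\}$. The types at each vertex form a star. We denote this typing by $\cP$, and the measure of the vertices of color $i$ by $\alpha_i$.

\begin{lem}\label{LEM:HONEST}
If $Z$ is a union of at most $d$ classes of $\cP$ whose types do not form a star, then $\kappa_G(Z)=0$. Furthermore, $\kappa_G(Y_i)=\alpha_i$ and $\kappa_G(Y_i\setminus Y_{i,a})=0$ for all $i$ and $a$.
\end{lem}

\begin{proof}
Two edges of $Y_i$ at distance at most $R$ have the same end of color $i$. So a set of edges at pairwise distance at most $R$ contains at most one edge of each type, and at most $d$ edges of $Y_i$. By tightness, deleting any of the sets in the statement creates no finite components other than single vertices. The types at a vertex form a star, and the edges at $v$ all lie in $Y_i$ only if $c(v)=i$. The assertions follow.
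\end{proof}

A typed graphing $H$, with typing $\cP_H$, is an \emph{$\eps$-model} of $G$ if
\[
\eta(E(H))\le\frac d2+\eps\qquad\text{and}\qquad\|\rho_H/\cP_H-\rho_G/\cP\|\le\eps.
\]
No bound on the maximum degree of $H$ is assumed here.

\begin{lem}\label{LEM:MODEL}
Let $H$ be an $\eps$-model of $G$. By deleting edges of total measure $O(\eps)$ and coloring the vertices, we can obtain a ported graphing $H^\circ$ in which the vertices that are not full have measure $O(\eps)$. Moreover, for every $i$ and all sets $X_a\subseteq Y_{i,a}$,
\begin{equation}\label{EQ:COVER}
\kappa_H(X_1\cup\dots\cup X_d)=\lambda(X_1^*\cap\dots\cap X_d^*)+O(\eps),
\end{equation}
where $X_a^*$ is taken in $H^\circ$.
\end{lem}

\begin{proof}
Call a vertex \emph{regular} if it has degree $d$ and the types of its edges form a star, and give it the color of this star. Color the other vertices arbitrarily. An irregular vertex of degree at most $d$ becomes isolated when we delete some set of at most $d$ classes that do not form a star. By Lemma~\ref{LEM:HONEST}, these vertices have measure $O(\eps)$. The average degree is at most $d+2\eps$, so the vertices of degree larger than $d$ also have measure $O(\eps)$. The same bound on the average degree now shows that the edges meeting irregular vertices have measure $O(\eps)$. Delete these edges.

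Both ends of a remaining edge $uv$ of type $\{(i,a),(j,b)\}$ have colors in $\{i,j\}$. If both have color $i$, then $\{u,v\}$ is a component of $H-(Y_i\setminus Y_{i,a})$. By Lemma~\ref{LEM:HONEST}, the edges whose ends have equal colors therefore have measure $O(\eps)$. Deleting them as well gives $H^\circ$.

Let $S_i$ be the set of full vertices of color $i$ in $H^\circ$. These vertices have lost no edges, so $S_i$ is independent in $H$, and its vertices are isolated in $H-Y_i$. Hence $\lambda(S_i)\le\kappa_H(Y_i)\le\alpha_i+\eps$. Since $\sum_i\lambda(S_i)=1-O(\eps)$ and $\sum_i\alpha_i=1$, we get $\kappa_H(Y_i)-\lambda(S_i)=O(\eps)$. In other words, the finite components of $H-Y_i$ that are not vertices of $S_i$ have density $O(\eps)$. Call them exceptional.

A finite component of $H-\bigcup_aX_a$ is a union of finite components of $H-Y_i$. As $S_i$ is independent, it either contains an exceptional component or is a single vertex of $S_i$. The components of the second kind are exactly the vertices in $\bigcap_aX_a^*$. This proves~\eqref{EQ:COVER}.
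\end{proof}

When $H=G$ with the typing $\cP$, we have $H^\circ=G$ and there is no error in~\eqref{EQ:COVER}.

In a labeled ported graphing, the \emph{pattern} of a full vertex consists of its color and the labels of its first, second, \dots, $d$-th edge. The \emph{star statistic} lists, for each pattern, the measure of the vertices with that pattern. Its entries are the numbers $\lambda(\bigcap_aX_a^*)$, where each $X_a\subseteq Y_{i,a}$ is a class of the labeling. So by~\eqref{EQ:COVER}, \emph{the quotient of a labeling determines its star statistic up to $O(\eps)$}.

\subsection{From stars to balls}

Fix a radius $t\ge2$. Let $F$ be a ported graphing with a \emph{decoration}, by which we mean a map $\sigma$ from $V(F)$ to a fixed finite set. Choose \emph{names} $\nu\colon V(F)\to[d^{2t+1}]$ so that distinct vertices at distance at most $2t$ have different names. For a word $w=a_1\dots a_s$ over $[d]$, put $v\cdot w=(\cdots(v\cdot a_1)\cdots)\cdot a_s$. The \emph{table} of $v$ is the function
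\[
w\mapsto\big(\nu(v\cdot w),\sigma(v\cdot w)\big)\qquad(|w|\le t),
\]
with a blank entry where $v\cdot w$ is undefined. In the \emph{table labeling}, the label of an edge records its type and, for each of the two colors in the type, the table of the end with that color. Put $b(F)=\int|B_t(v)|\,d\lambda(v)$.

\begin{lem}\label{LEM:TABLE}
Let $F$ and $F'$ be ported graphings in which the vertices that are not full have measure at most $\eps$. Give $F$ a table labeling, and suppose that $F'$ has a labeling whose star statistic is within $\eps$ of that of $F$. Then there are maps $\nu'$ and $\sigma'$ on $V(F')$ with the following properties, where $\theta$ is the measure of the vertices $v$ such that $\nu'$ is not injective on $B_t(v)$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item Outside a set of edges of measure $O(\eps)$, the labeling of $F'$ is the table labeling defined by $\nu'$ and $\sigma'$. The distributions of the tables in $F$ and $F'$ differ by $O(\eps)$.
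\item $b(F')\ge b(F)+\theta-O(\eps)$.
\item The distributions of the decorated balls of radius $t-1$ in $F$ and $F'$ differ by at most $\theta+O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex $v$ of $F'$ \emph{good} if it is full and its pattern is the pattern of a vertex $u$ of $F$ such that all vertices of $B_t(u)$ are full. The vertices that are not good have measure $O(\eps)$. The $d$ labels at a good vertex $v$ all record the same table for the color of $v$. Denote it by $\beta_v$, and let $(\nu'(v),\sigma'(v))$ be its entry at the empty word. At other vertices define $\nu'$ and $\sigma'$ arbitrarily.

If $v$ and $v\cdot a$ are good, then $\beta_v(aw)=\beta_{v\cdot a}(w)$ for $|w|<t$. Indeed, both tables are recorded in the label of the $a$-th edge of $v$, and this label occurs in $F$, where the identity holds. By induction on $|w|$, the table of $v$ with respect to $\nu'$ and $\sigma'$ is $\beta_v$ whenever all vertices of $B_t(v)$ are good. Since degrees are bounded, this proves (a).

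In $F$, the number of distinct names in the table of $v$ is $|B_t(v)|$. In $F'$ it is at most $|B_t(v)|$, and it is smaller when $\nu'$ is not injective on $B_t(v)$. Averaging gives (b). If the names are injective on $B_t(v)$, then the table determines the decorated ball $B_{t-1}(v)$: its vertices are the names at words of length less than $t$, and its edges are read off from the pairs of words $w,wa$. This gives (c).
\end{proof}

\section{Matroids close to a graphing}\label{sec:main}

We can now state the main result. No assumption is made on the structure of $M$ or on the size of its ground set.

\begin{thm}\label{THM:MAIN}
Given $d\ge3$, $R,k\ge1$ and a rational $\delta>0$, one can compute $N$ and $\eps>0$ with the following property. Let $G$ be an $R$-tight $d$-regular graphing, and let $M=(E,r)$ be a finite matroid with $\dist_N(\rho_M,\rho_G)<\eps$. Then there is a simple graph $H$ of maximum degree at most $d$ with $E(H)\subseteq E$ such that
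\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\big||V(H)|-r(E)\big|\le\delta\,r(E)$, and $|r(X)-r_H(X\cap E(H))|\le\delta\,r(E)$ for every $X\subseteq E$;
\item $d^\Haus(\cL_k(H),\cL_k(G))\le\delta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{COR:EQUIV}
The cycle matroid of a tight graphing $G$ is a quotient-limit of finite matroids if and only if $G$ is a local-global limit of finite graphs.
\end{cor}

\begin{proof}
For the ``only if'' part, apply Theorem~\ref{THM:MAIN} with $\delta=1/k$ and let $k\to\infty$. The ``if'' part is Theorem~\ref{THM:LG}. The two normalizations agree asymptotically, because $\rho_G(E(G))=1$.
\end{proof}

\subsection{Constructing the vertices}

We first show that a matroid with the right quotients carries a graph for which~\eqref{EQ:COVER} holds. Put $N_0=2^{3d}|\cT|$.

\begin{lem}\label{LEM:GRAPH}
Let $\eps$ be sufficiently small. Let $M=(E,r)$ be a matroid of rank $n$ with a typing $\cP_M$, and suppose that
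\[
\|\rho_M/\cP_M-\rho_G/\cP\|\le\eps\qquad\text{and}\qquad\dist_{N_0}(\rho_M,\rho_G)<\eps.
\]
Then there is a finite ported graph $H$ with $E(H)\subseteq E$, typed by $\cP_M$, such that $|V(H)|=(1+O(\eps))n$, all but $O(\eps)n$ vertices are full, and $r(E\setminus E(H))=O(\eps)n$. Moreover, for every $i$ and all sets $X_a\subseteq Y_{i,a}$,
\begin{equation}\label{EQ:COVERM}
\kappa_M(X_1\cup\dots\cup X_d)=\lambda(X_1^*\cap\dots\cap X_d^*)+O(\eps),
\end{equation}
where $X_a^*$ and $\lambda$ are taken in $H$.
\end{lem}

\begin{proof}
Given a list of at most $3d$ subsets of $E$, we can copy to $G$ the partition generated by these sets and by $\cP_M$. The copy gives $G$ a new typing, which makes it a $2\eps$-model of $G$, so Lemma~\ref{LEM:MODEL} applies. We call this a \emph{copy of the list}. Different lists may have unrelated copies, but the estimates below hold in all of them with the same constants.

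In a copy, each type class becomes a matching after edges of measure $O(\eps)$ are deleted. Hence
\begin{equation}\label{EQ:ADD}
\rho_M(X)=\eta(X')+O(\eps)
\end{equation}
whenever $X\subseteq E_\tau$ is a Boolean combination of the listed sets and the type classes. Choose a basis $B_\tau$ of each class $E_\tau$, and copy the single set $B=\bigcup_\tau B_\tau$. By~\eqref{EQ:ADD},
\[
\rho_M(B_\tau)+\rho_M(E_\tau\setminus B_\tau)=\rho_M(E_\tau)+O(\eps).
\]
So $r(E\setminus B)=O(\eps)n$, and deleting $E\setminus B$ changes every rank by $O(\eps)n$. We may therefore assume that \emph{every class $E_\tau$ is independent}. We keep $n$ as the normalizing constant; lists of subsets of $B$ still have copies, now with error $O(\eps)$.

Fix a copy of a list. If $X\subseteq Y_{i,a}$ is a Boolean combination of listed sets and type classes, let $\wh X=(X')^*$, a set of vertices of $G$. The map $X\mapsto\wh X$ preserves unions, intersections and differences within each $Y_{i,a}$. Summing~\eqref{EQ:ADD} over the types, and using~\eqref{EQ:COVER}, we get
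\begin{equation}\label{EQ:HAT}
\frac{|X|}n=\lambda(\wh X)+O(\eps),\qquad
\kappa_M(X_1\cup\dots\cup X_d)=\lambda(\wh X_1\cap\dots\cap\wh X_d)+O(\eps).
\end{equation}
Up to measure $O(\eps)$, each $\wh Y_{i,a}$ is the set of all vertices of color $i$ in the copy. In particular, $|Y_{i,a}|=|Y_{i,1}|+O(\eps)n$ and $\sum_i|Y_{i,1}|=(1+O(\eps))n$.

Fix $i$ and $a\ge2$. For $X\subseteq Y_{i,1}$, put
\[
C_X=(E\setminus Y_i)\cup(Y_{i,1}\setminus X),
\]
and let $\pi_{i,a}(X)$ be a basis of $Y_{i,a}$ in the contraction $M/C_X$. This choice is made in $M$ and does not depend on a copy.

\begin{cl}\label{CL:PARTNER}
In every copy in which $\wh X$ and $\wh{\pi_{i,a}(X)}$ are defined, their symmetric difference has measure $O(\eps)$.
\end{cl}

\begin{proof}[Proof of claim]
Let $Z=X\cup\bigcup_{b\ne1,a}Y_{i,b}$. Let $W$ be either $Y_{i,a}$ or $P=\pi_{i,a}(X)$. By~\eqref{EQ:HAT}, the rank of $W$ in $M/C_X$, divided by $n$, is
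\[
\kappa_M(Z\cup Y_{i,a})-\kappa_M\big(Z\cup(Y_{i,a}\setminus W)\big)=\lambda(\wh X\cap\wh W)+O(\eps).
\]
For both choices of $W$, this rank is $|P|$. Hence $\lambda(\wh X)$, $\lambda(\wh X\cap\wh P)$ and $\lambda(\wh P)$ all equal $|P|/n+O(\eps)$.
\end{proof}

Write $\pi=\pi_{i,a}$. For $X,W\subseteq Y_{i,1}$, copy the list
\[
X,\quad W,\quad\pi(X),\quad\pi(W),\quad\pi(X\sd W),\quad\pi(X\cap W).
\]
By Claim~\ref{CL:PARTNER}, the sets $\pi(X\sd W)\sd\pi(X)\sd\pi(W)$ and $\pi(X\cap W)\sd(\pi(X)\cap\pi(W))$ correspond to vertex sets of measure $O(\eps)$. So by~\eqref{EQ:HAT} they have $O(\eps)n$ elements. In the same way, $|\pi(X)|=|X|+O(\eps)n$. Thus Lemma~\ref{LEM:BLR} applies with $\xi=O(\eps)n$. It gives a partial bijection $\phi_{i,a}$ from $Y_{i,a}$ to $Y_{i,1}$, omitting $O(\eps)n$ elements on each side, such that
\[
|\pi_{i,a}(X)\sd\phi_{i,a}^{-1}(X)|=O(\eps)n\qquad\text{for all }X\subseteq Y_{i,1}.
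\]
Let $\pi_{i,1}$ and $\phi_{i,1}$ be the identity maps.

We now define $H$. Its vertices of color $i$ are the pairs $(i,y)$ with $y\in Y_{i,1}$. An element $e$ of type $\{(i,a),(j,b)\}$ becomes an edge joining $(i,\phi_{i,a}(e))$ and $(j,\phi_{j,b}(e))$, provided that both are defined. This is a ported graph, and all assertions except~\eqref{EQ:COVERM} follow.

To prove~\eqref{EQ:COVERM}, put $U_a=\phi_{i,a}(X_a)\subseteq Y_{i,1}$. Then $|X_a\sd\pi_{i,a}(U_a)|=O(\eps)n$. Copy the list of the $3d$ sets $X_a$, $U_a$, $\pi_{i,a}(U_a)$. By~\eqref{EQ:HAT} and Claim~\ref{CL:PARTNER}, we have $\lambda(\wh X_a\sd\wh U_a)=O(\eps)$. Therefore
\[
\kappa_M\Big(\bigcup_aX_a\Big)=\lambda\Big(\bigcap_a\wh U_a\Big)+O(\eps)=\frac1n\Big|\bigcap_aU_a\Big|+O(\eps).
\]
In $H$, the set $X_a^*$ differs from $\{i\}\times U_a$ in $O(\eps)n$ vertices. This proves~\eqref{EQ:COVERM}.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:MAIN}}

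\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
Put $n=r(E)$ and $t=\max\{k,\lceil4/\delta\rceil\}+1$. Choose $k$-colorings $\sigma_1,\dots,\sigma_p$ of $G$ whose ball distributions form a $(\delta/2)$-net in $\cL_k(G)$. We can take $p$ to be a computable function of $d$, $k$ and $\delta$. Let $N\ge N_0$ be at least the number of possible labels in each of the two labelings used below.

\emph{From $G$ to $H$.} Decorate $G$ by $\sigma=(\sigma_1,\dots,\sigma_p)$, form the table labeling, and copy it to $M$. The copy defines a typing of $M$, so Lemma~\ref{LEM:GRAPH} gives a ported graph $H$. From now on $H$ is fixed. It inherits a labeling from $M$. By~\eqref{EQ:COVER} and~\eqref{EQ:COVERM}, its star statistic is within $O(\eps)$ of that of $G$. Lemma~\ref{LEM:TABLE} gives
\begin{equation}\label{EQ:B1}
b(H)\ge b(G)+\theta_1-O(\eps),
\end{equation}
where $\theta_1$ is the corresponding value of $\theta$.

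\emph{From $H$ to $G$.} Take an arbitrary decoration of $H$ with values in $[k]\times2^{[d]}$, and form its table labeling. Extend this to $E$ by giving the elements outside $E(H)$ one additional label in each type. Copy it to $G$. We obtain a labeled $2\eps$-model $G'$ of $G$, with the same underlying graphing. By~\eqref{EQ:COVER} and~\eqref{EQ:COVERM}, the star statistic of $(G')^\circ$ is within $O(\eps)$ of that of $H$. Lemma~\ref{LEM:TABLE} gives
\begin{equation}\label{EQ:B2}
b(G)\ge b((G')^\circ)\ge b(H)+\theta_2-O(\eps).
\end{equation}

Adding~\eqref{EQ:B1} and~\eqref{EQ:B2}, we find that $\theta_1$ and $\theta_2$ are both $O(\eps)$, whichever decoration of $H$ was used. Now apply Lemma~\ref{LEM:TABLE}(c) in both directions. Each $\sigma_j$ is matched up to $O(\eps)$ by a $k$-coloring of $H$, and each $k$-coloring of $H$ is matched up to $O(\eps)$ by one of $G$. Hence
\[
d^\Haus(\cL_k(H),\cL_k(G))\le\frac\delta2+O(\eps).
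\]

Next let $X\subseteq E$. In the decoration of $H$, let the second coordinate at $v$ be the set of those $a$ for which the $a$-th edge of $v$ is in $X$. Then $X\cap E(H)$ is a union of label classes. Let $X'\subseteq E(G)$ be the corresponding set in the copy, so that $\rho_G(X')=\rho_M(X)+O(\eps)$. By Lemma~\ref{LEM:TABLE}(a), the decoration of $(G')^\circ$ describes $X'$ in the same way, up to measure $O(\eps)$. When the names are injective on $B_t(v)$, the table of $v$ shows whether the component of $v$ in the marked edges has fewer than $t$ vertices, and if so, it gives the size. Larger components contribute at most $1/t$ to the integral defining $\rho$. Since $\theta_2=O(\eps)$, we get
\[
|\rho_H(X\cap E(H))-\rho_M(X)|\le\frac1t+O(\eps)\le\frac\delta4+O(\eps).
\]
Recall also that $|V(H)|=(1+O(\eps))n$.

Finally, $G$ is simple, so only $O(\eps)n$ vertices of $H$ meet parallel edges. Deleting these edges changes the estimates by $O(\eps)$. A sufficiently small, computable choice of $\eps$ now gives (a) and (b).
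\end{proof}

\section{Soficity and computability}

\subsection{A non-sofic cycle matroid}

We associate a tight graphing with every measure-preserving action of $\Gamma_\ell$ on a probability space $X$. Let $\Lambda=\{*,0,1,\dots,\ell\}$ be a set of \emph{layers}. Define a graphing $F(X)$ on $X\times\Lambda$ by joining $(x,0)$ to $(s_jx,j)$ for $j\in[\ell]$, and $(x,u)$ to $(x,u')$ for every other pair $\{u,u'\}$ of distinct layers. It is simple and $(\ell+1)$-regular.

The free product of $\ell+4$ groups of order two is residually finite. Choose a decreasing sequence of normal subgroups of finite index with trivial intersection, and let $\Omega_1,\Omega_2,\dots$ be the Cayley graphs of the quotients. Their inverse limit $\Omega$, with the Haar measure, is an acyclic $(\ell+4)$-regular graphing. Let $G(X)$ be the Cartesian product $F(X)\mathbin{\square}\Omega$. It is regular of degree $d=2\ell+5$.

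\begin{lem}\label{LEM:ACTION}\mbox{}
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $G(X)$ is $6$-tight.
\item If $X$ is finite, then $G(X)$ is a local-global limit of finite graphs.
\item Let $\delta$ be sufficiently small in terms of $\ell$. Suppose that a finite graph $H$ has a $\Lambda$-coloring whose distribution of balls of radius $3t+3$ is within $\delta$ of that of $G(X)$ colored by layers. Then some action on at most $|V(H)|$ points has $t$-statistic within $O(\ell\delta)$ of that of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the inequality in Example~\ref{EX:TREE} in each $\Omega$-fiber. It gives $|\partial U|\ge(\ell+2)|U|+2$, which exceeds $d$ when $|U|\ge2$. So (a) follows from Lemma~\ref{LEM:TIGHT} with $L=3$.

For fixed $k$ and large $j$, the projection of $G(X)$ to $F(X)\mathbin{\square}\Omega_j$ is an isomorphism on balls of radius $k$. Hence the sets $\cL_k(F(X)\mathbin{\square}\Omega_j)$ eventually increase and are contained in $\cL_k(G(X))$. Their union is dense in it, because every coloring of $G(X)$ agrees, outside a set of small measure, with one pulled back from a finite level. This proves (b).

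In $G(X)$, the unique path from $(x,*,\omega)$ through the layers $*,0,j,*$ ends at $(s_jx,*,\omega)$, and its reverse is also unique. On the vertices of $H$ colored $*$, define $s_jx=y$ whenever such a path joins $x$ to $y$ and is unique in both directions. Extend these partial injections to permutations. If the colored ball of radius $3t+3$ about $x$ occurs in $G(X)$, then it determines the words of length at most $t$ fixing $x$ by the same rule as in $G(X)$. The layer $*$ has measure $1/(\ell+2)$, so (c) follows by conditioning on it.
\end{proof}

\begin{thm}\label{THM:NONSOFIC}
There is a bounded-degree graphing whose cycle matroid is not the quotient-limit of any sequence of finite matroids. In particular, not every measurable matroid is a limit of finite matroids.
\end{thm}

\begin{proof}
Let $X$ be the action in Theorem~\ref{THM:AL}(a). If $\rho_{G(X)}$ were such a limit, then $G(X)$ would be a local-global limit of finite graphs by Corollary~\ref{COR:EQUIV}. By Lemma~\ref{LEM:ACTION}(c), every $t$-statistic of $X$ would be a limit of statistics of finite actions, a contradiction.
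\end{proof}

\subsection{Approximation by small matroids}

Let $N(k,\eps)$ be the least integer such that for every finite matroid $M$ there is a matroid $M_0$ with at most $N(k,\eps)$ elements and $\dist_k(\rho_M,\rho_{M_0})\le\eps$. It is finite, since the subsets of $[0,1]^{2^k}$ are totally bounded in the Hausdorff distance.

\begin{thm}\label{THM:REG}
No computable function of $k$ and rational $\eps$ is an upper bound for $N(k,\eps)$. This remains true if $M$ is required to be graphic and $M_0$ is arbitrary.
\end{thm}

\begin{proof}
Suppose that there is a computable bound. Given $\ell$, $t$ and a small rational $\delta>0$, apply Theorem~\ref{THM:MAIN} with $d=2\ell+5$, $R=6$ and $k=\max\{3t+3,\ell+2\}$ to get $N$ and $\eps$. Let $X$ be any finite action of $\Gamma_\ell$. By Lemma~\ref{LEM:ACTION}(b) and Theorem~\ref{THM:LG}, the function $\rho_{G(X)}$ is a limit of finite graphic matroids. So there is a matroid $M_0$ of computably bounded size with $\dist_N(\rho_{M_0},\rho_{G(X)})<\eps$. The graph $H$ supplied by Theorem~\ref{THM:MAIN} has at most $(1+\delta)|E(M_0)|$ vertices. Lemma~\ref{LEM:ACTION}(c) gives an action of computably bounded size whose $t$-statistic is within $O(\ell\delta)$ of that of $X$. This contradicts Theorem~\ref{THM:AL}(b).
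\end{proof}

\begin{rem}
If $M_0$ may be any submodular setfunction, then there is an explicit bound. As in~\cite{BBLTconv}, take the quotient of $\rho_M$ by the common refinement of partitions representing an $\eps$-net in $Q_k(\rho_M)$. So the requirement that $M_0$ be a matroid is what makes the bound uncomputable.
\end{rem}

\subsection{Complete graphs}

By~\cite[Theorem 5.2]{BBLTseq}, the sets $Q_k(\rho_{K_n})$ converge to a compact set $\bQ_k$, and every graph sequence converging to a positive graphon has this same limit. The sets $T_k(\rho_{K_n})$ converge to the closure $\bT_k$ of their union~\cite[Theorem 3.4 and Example 3.6]{BBLTseq}.

A \emph{graphic rank inequality} is an inequality
\[
\sum_{I\subseteq[k]}c_I\,r_H\Big(\bigcup_{i\in I}A_i\Big)\ge0
\]
with integer coefficients that holds for all finite graphs $H$ and all $A_1,\dots,A_k\subseteq E(H)$.

\begin{thm}\label{THM:COMPLETE}\mbox{}
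\begin{enumerate}[label=(\alph*)]\itemsep0em
\item No algorithm, given $k$ and a rational $\eps>0$, outputs a finite set of rational vectors within Hausdorff distance $\eps$ of $\bQ_k$. In particular, the sequence $(\rho_{K_n})$ has no computable rate of convergence.
\item The set of graphic rank inequalities is not recursively enumerable.
\item Some graphic rank inequality is violated by the cycle matroid of a graphing.
\end{enumerate}
\end{thm}

Here only one crop of the approximating graph is known, so the two-sided argument of Section~\ref{sec:main} is not available. We replace it by a rank computation.

\begin{lem}\label{LEM:ONESIDED}
Let $G$ be a decorated tight graphing, and let $\bA=(A_1,\dots,A_N)$ be the classes of its table labeling of radius $t$. Suppose that a finite graph $H$ has edge sets $\bB=(B_1,\dots,B_N)$ with $\|\rho_H/\bB-\rho_G/\bA\|\le\eps$. Then there is a decorated graph on $V(H)$ whose distribution of balls of radius $t-1$ is within $O(\eps)$ of that of $G$.
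\end{lem}

\begin{proof}
Replace each $B_j$ by a spanning forest of it, and let $H_1$ be the graph on $V(H)$ whose edge set is the disjoint union of these forests. The ranks of unions of classes do not change. Each $A_j$ is a matching, so
\[
\eta(E(H_1))=\sum_j\rho_H(B_j)\le\sum_j\rho_G(A_j)+N\eps=\frac d2+N\eps.
\]
Thus $H_1$ is an $O(\eps)$-model of $G$. By Lemma~\ref{LEM:MODEL}, we can apply Lemma~\ref{LEM:TABLE} to $G$ and $F'=H_1^\circ$. It remains to show that $\theta=O(\eps)$.

Fix a name $x$. Let $Z$ be the union of the label classes in which one of the two recorded tables contains $x$ at a word of length less than $t$. In $G$, let $p$ be the measure of the vertices whose table contains $x$, and let $q$ be the measure of the vertices named $x$. The nontrivial components of $Z$ in $G$ are the pairwise disjoint balls of radius $t$ about the vertices named $x$. Hence $\rho_G(Z)=p-q$.

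In $F'$, let $W$ be the set of vertices $v$ such that the table of $v$ contains $x$ and all edges in $B_t(v)$ have their true table labels. By Lemma~\ref{LEM:TABLE}(a), we have $\lambda(W)\ge p-O(\eps)$, and the vertices named $x$ have measure at most $q+O(\eps)$. Each $v\in W$ is joined by a path in $Z$ to every vertex named $x$ in $B_t(v)$. Let $c$ be the density of the components of $Z$ that contain a vertex named $x$. Then
\[
\lambda(W)-c\le\rho_{F'}(Z)\le p-q+\eps,
\]
so $c\ge q-O(\eps)$. Consequently, the vertices named $x$ that share their component with another such vertex have measure $O(\eps)$. Since degrees are bounded, the vertices $v$ with two vertices named $x$ in $B_t(v)$ also have measure $O(\eps)$. Summing over $x$ gives $\theta=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:COMPLETE}]
We first show the following.
\begin{equation}\label{EQ:NORATE}
\text{One cannot compute, from $k$ and $\eps$, an $n$ such that $T_k(\rho_{K_n})$ is $\eps$-dense in $\bT_k$.}
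\end{equation}
Suppose that one can. Let $X$ be a finite action of $\Gamma_\ell$. Decorate $G(X)$ by its layers, and let $\bA$ be its table labeling of radius $3t+4$, with $N$ classes. By Lemma~\ref{LEM:ACTION}(b) and Theorem~\ref{THM:LG}, we have $\rho_{G(X)}/\bA\in\bT_N$. So this quotient is within $\eps$ of a crop of $K_n$, where $n$ is computable from $\ell$, $t$ and $\eps$. Lemmas~\ref{LEM:ONESIDED} and~\ref{LEM:ACTION}(c) give an action on at most $n$ points whose $t$-statistic is within $O(\eps)$ of that of $X$. This contradicts Theorem~\ref{THM:AL}(b) and proves~\eqref{EQ:NORATE}.

An algorithm as in (a) would let us find, by search, an $n$ with $d^\Haus(Q_{2^k}(\rho_{K_n}),\bQ_{2^k})<\eps$. The $k$-crops of a setfunction are exactly the $k$-crops of its $2^k$-quotients, and taking crops does not increase distances. So this $n$ would contradict~\eqref{EQ:NORATE}. This proves (a).

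Consider the rank vectors $(r_H(\bigcup_{i\in I}A_i))_{I\subseteq[k]}$ of finite graphs. They are closed under addition, by taking disjoint unions. So the closure $C_k$ of their nonnegative multiples is a convex cone. A rank vector whose last coordinate is $s$ can be realized on $s+1$ vertices, by identifying one vertex from each component of $\bigcup_iA_i$. Applying this to its integer multiples and adding isolated vertices, we get
\[
\bT_k=\{\psi\in C_k\colon\psi([k])\le1\}.
\]
Since $C_k$ lies in the nonnegative orthant, its dual cone has nonempty interior, and rational vectors are dense in the dual cone. Hence $C_k$ is the solution set of the graphic rank inequalities.

An enumeration of these inequalities would give a decreasing computable sequence of polytopes in $[0,1]^{2^k}$ with intersection $\bT_k$. By compactness, some $T_k(\rho_{K_n})$ is $\eps$-dense in one of these polytopes, and such an $n$ can be found by search. This contradicts~\eqref{EQ:NORATE} and proves (b).

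Finally, let $X$ and $t$ be as in Theorem~\ref{THM:AL}(a), and define $\bA$ as above. By Lemmas~\ref{LEM:ONESIDED} and~\ref{LEM:ACTION}(c), the quotient $\rho_{G(X)}/\bA$ is not in $\bT_N$. Its last coordinate is $1$, so it is not in $C_N$. Hence it violates a graphic rank inequality.
\end{proof}

\section{Finite linear spaces}

We close with a short answer to~\cite[Problem 4.2]{BBLTseq}, which is independent of the preceding sections. Let $\bbF$ be a finite field, and let $\rho_n=\dim/n$ be the normalized rank function of $\bbF^n$. Embed the subspace lattice of $\bbF^{2^j}$ in that of $\bbF^{2^{j+1}}$ by $A\mapsto A\oplus A$. Let $L$ be the completion of the union of these lattices in the metric $2\dim(x\vee y)-\dim x-\dim y$, where dimensions are normalized. This is von Neumann's continuous geometry over $\bbF$~\cite{vN}. It is a complete modular lattice and a Polish space without isolated points, and joins and dimension are continuous. For a Borel set $X\subseteq L$, put
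\[
\fg(X)=\dim\Big(\bigvee X\Big).
\]
This setfunction is increasing and submodular.

\begin{prop}\label{PROP:VN}
The sequence $(\rho_n)$ quotient-converges to $\fg$.
\end{prop}

\begin{proof}
Let $\bT$ be the limit of the sets $T_k(\rho_n)$. By the proof of~\cite[Theorem 4.1]{BBLTseq}, the limit of $Q_k(\rho_n)$ is the set $\bQ$ of those $\psi\in\bT$ with $\psi(\{i\})=1$ for some $i$. We show that $\bQ$ is the closure of $Q_k(\fg)$.

Let $(X_1,\dots,X_k)$ be a Borel partition of $L$, and put $x_i=\bigvee X_i$. Its quotient is $I\mapsto\dim(\bigvee_{i\in I}x_i)$. Approximating the $x_i$ by subspaces of some $\bbF^{2^j}$ shows that this quotient is in $\bT$. One class contains the top element of $L$, so the quotient is in $\bQ$.

Conversely, let $\psi\in\bQ$, say with $\psi(\{k\})=1$. We can approximate $\psi$ by the crop of subspaces $x_1,\dots,x_k$ of some $\bbF^{2^j}$, where $x_k$ is the whole space. After a small perturbation of $x_1,\dots,x_{k-1}$ in $L$, all $k$ elements are distinct. The partition of $L$ into $\{x_1\},\dots,\{x_{k-1}\}$ and the remaining elements then has a quotient close to $\psi$.
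\end{proof}

Our proof of Theorem~\ref{THM:COMPLETE} relies on the vertices of the approximating graphs, and we have not been able to extend it to subspaces.

\begin{prob}
Is there an algorithm that approximates the quotient sets of the continuous geometry over a finite field?
\end{prob}

\end{document}
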